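# Random walk in cooling random environment: recurrence criterion, quenched fluctuations and the drift of Sinai's walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avena and den Hollander introduced a random walk on $\mathbb Z$ whose random environment is replaced by an independent copy after time intervals $T_1,T_2,\ldots$ that tend to infinity. We study recurrence and quenched fluctuations for this walk in the Sinai regime. For regular cooling, which includes every non-decreasing sequence $(T_k)$, we prove a necessary and sufficient condition for recurrence, and another for the quenched central limit theorem. When $\log T_k\asymp k^\gamma$, the quenched central limit theorem holds if and only if $\gamma<\frac12$. For a generic environment law the walk is transient in exactly the same range, and we locate this second transition up to the exact constant. The proofs rest on two new results for Sinai's walk $Z$ in a static environment. First, although $Z$ is recurrent, it has a drift: for non-lattice environments,
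$$\lim_{n\to\infty}\frac{\mathbb E Z_n}{\log n}=\frac89\,\frac{\langle\log^3\rho\rangle}{\langle\log^2\rho\rangle^2}.$$
Second, its mean quenched variance is of order $\log^3 n$, as predicted by Le Doussal, Monthus and Fisher.

## 1 Introduction, main results and discussion

For a one-dimensional Random Walk in Random Environment (RWRE), Solomon [17] showed that recurrence is decided by a single average over the environment. In the recurrent case, Sinai [16] showed that at time $n$ the walk sits at the bottom of a valley of the potential, at a distance of order $\log^2n$ from the origin. The limit law of the rescaled position is symmetric, even when the environment is not.

The Random Walk in Cooling Random Environment (RWCRE) of Avena and den Hollander [1] tests how robust this picture is. Its environment is redrawn at prescribed times that become more and more sparse. Avena, Chino, da Costa and den Hollander [2] studied the speed and the large deviations, and asked for a recurrence criterion and for the annealed and quenched fluctuations. The annealed fluctuations have since been largely classified [3, 4, 5]. For recurrence, [3] gives sufficient conditions and counterexamples, and the recent survey [6] lists the criterion as open. We know of no earlier result on the quenched fluctuations.

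In the Sinai regime both questions depend on effects that are smaller than Sinai's scaling by a factor $1/\log n$. These effects are invisible in one environment, but they accumulate under resampling. In this paper we determine them and use them to answer both questions.

**Outline.** Sections 1.1 and 1.2 define the two models, Section 1.3 states the results and Section 1.4 discusses them. Section 2 computes the mean of Sinai's walk at a geometric time. Section 3 passes to deterministic times and proves the results for RWRE. Section 4 proves the results for RWCRE.

### 1.1 RWRE: the Sinai regime

Let $\omega=(\omega(x))_{x\in\mathbb Z}$ have law $\mu=\alpha^{\mathbb Z}$, where $\alpha$ is a law on $(0,1)$ with expectation $\langle\cdot\rangle$. Put $\rho_x=(1-\omega(x))/\omega(x)$ and $\rho=\rho_0$. Under the quenched law $P^\omega_x$, the chain $Z$ starts at $x$ and jumps from $y$ to $y+1$ with probability $\omega(y)$, and to $y-1$ otherwise. We write $\mathbb P$, $\mathbb E$ and $\mathrm{Var}$ for annealed quantities, with the walk started at $0$.

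Throughout the paper $\mu$ is in the *Sinai regime*: for some $b<\infty$,
$$|\log\rho|\le b\ \text{ a.s.},\qquad \langle\log\rho\rangle=0,\qquad \sigma^2:=\langle\log^2\rho\rangle>0 .$$
We put $\kappa=\langle\log^3\rho\rangle$. We call $\mu$ *non-lattice* if $\log\rho$ is not concentrated on $d\mathbb Z$ for any $d>0$. The walk $-Z$ is a RWRE in the *reflected* environment $x\mapsto1-\omega(-x)$, in which $\log\rho$ changes sign.

**Proposition 1.1 (Sinai [16], Kesten [13]).** *Under $\mathbb P$, $\sigma^2Z_n/\log^2n$ converges in law to a variable $V$ with density*
$$\frac2\pi\sum_{k\ge0}\frac{(-1)^k}{2k+1}\,e^{-(2k+1)^2\pi^2|x|/8}.$$

Termwise integration gives $\mathbb EV^2=61/45$. Below, $c$ and $C$ are positive constants that may change from line to line.

### 1.2 RWCRE: cooling

A *cooling map* is a sequence of integers $0=\tau(0)<\tau(1)<\cdots$ such that
$$T_k:=\tau(k)-\tau(k-1)\to\infty .$$
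Let $\Omega=(\omega_k)_{k\ge1}$ be i.i.d. with law $\mu$. Under the quenched law $P^\Omega$, the chain $X$ starts at $0$. At times $\tau(k-1)\le n<\tau(k)$ it jumps from $x$ to $x+1$ with probability $\omega_k(x)$, and to $x-1$ otherwise. Under the annealed law, again written $\mathbb P$, the pieces of path between refreshing times are independent copies of $Z$, run for $T_1,T_2,\ldots$ steps. Put
$$m_k=\mathbb EX_{\tau(k)},\qquad s_k^2=\mathrm{Var}\,X_{\tau(k)},\qquad L_k=1+\log T_k .$$

We call $\tau$ *regular* if $\sup_{j\ge k\ge1}L_k/L_j<\infty$. This holds when $(T_k)$ is non-decreasing, and more generally when $\log T_k$ is comparable to a non-decreasing sequence. We call $X$ *recurrent* if it a.s. visits $0$ infinitely often, and *transient* if $|X_n|\to\infty$ a.s.

**Proposition 1.2 (Annealed limit points [3]).** *The sequence $(X_{\tau(k)}-m_k)/s_k$ is tight. Each of its limit points has the form $\lambda_0N+\sum_{j\ge1}\lambda_jV_j/\sqrt{\mathbb EV^2}$, with $\sum_{j\ge0}\lambda_j^2=1$. Here $N$ is standard normal, the $V_j$ are copies of $V$, and all these variables are independent.*

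### 1.3 Main results

Define
$$\psi(u)=\inf\{|m_k|:\ s_k^2\ge u\},\qquad \varphi(u)=\frac{\psi(u)}{\sqrt u},\qquad \mathcal I=\int_1^\infty(1+\varphi(u))\,e^{-\varphi(u)^2/2}\,\frac{du}u. \tag{1.1}$$

**Theorem 1.3 (Recurrence criterion for RWCRE).**

(a) *Let $\tau$ be regular. Then $X$ is recurrent if $\mathcal I=\infty$ and transient if $\mathcal I<\infty$.*

(b) *Let $\tau$ be any cooling map. Then $X$ is recurrent if $\liminf_k|m_k|/s_k<\infty$. It is transient if $|m_k|\ge C_0s_k\log\log s_k$ for all large $k$, where $C_0$ depends only on $\mu$.*

*In the transient cases, $X_n$ tends to $+\infty$ or $-\infty$ according to the eventual sign of $m_k$.*

**Corollary 1.4 (Critical cooling rate).** *If $\liminf_k k^{-1/2}\log T_k>0$, then $X$ is recurrent. If $\mu$ is non-lattice and $\kappa\ne0$, then in addition:*

(a) *$X$ is transient, in the direction of the sign of $\kappa$, when $T_k$ grows at most polynomially, and when $\log T_k\asymp k^\gamma$ with $0<\gamma<\frac12$.*

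(b) *If $\log T_k\sim A\sqrt{k/\log\log k}$, then $X$ is transient for $0<A<A_c$ and recurrent for $A>A_c$, where*
$$A_c=\sqrt{\frac{640}{1647}}\ \frac{|\kappa|}{\sigma^2}.$$

We say that the *quenched CLT* holds, in probability or almost surely, if the law of $(X_n-\mathbb EX_n)/\sqrt{\mathrm{Var}X_n}$ under $P^\Omega$ converges weakly to the standard normal law in that sense.

**Theorem 1.5 (Quenched fluctuations for RWCRE).**

(a) *If $L_k^3=o(s_k)$, then the quenched CLT holds in probability. If $L_k^3=O(s_k/\log^3s_k)$, then it holds almost surely.*

(b) *Conversely, if $\tau$ is regular and the quenched CLT holds in probability, then $L_k^3=o(s_k)$.*

(c) *If $k^{-1/2}\log T_k\to\infty$, then the walk is localised on the annealed scale: $\mathbb E|X_n-E^\Omega X_n|=o(\sqrt{\mathrm{Var}X_n})$.*

These conditions are explicit, because $s_k^2\asymp\sum_{j\le k}L_j^4$. Most of the work goes into the following two results for the static model.

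**Theorem 1.6 (Drift of Sinai's walk).** *We have $\mathbb EZ_n=O(\log n)$. If $\mu$ is non-lattice, then*
$$\lim_{n\to\infty}\frac{\mathbb EZ_n}{\log n}=\frac{8\kappa}{9\sigma^4}.$$

**Theorem 1.7 (Quenched width of Sinai's walk).** *For every $p\ge1$, as $n\to\infty$,*
$$\mathbb E\,|Z_n-E_0^\omega Z_n|^p\asymp(\log n)^{2p-1}.$$

For example, if $\omega(0)$ takes the values $\frac14$ and $\frac23$ with the weights that make $Z$ recurrent, then $\mathbb EZ_n\sim\frac89\big(\frac1{\log2}-\frac1{\log3}\big)\log n$.

### 1.4 Discussion

**Recurrence versus transience.** It is shown in [3] that a transient RWRE stays transient under every cooling map. Theorem 1.3 therefore completes the classification for regular maps. In the Sinai regime, [3] proves recurrence when $\liminf_n|\mathbb EX_n|/\sqrt{\mathrm{Var}X_n}=0$. It verifies this for symmetric $\alpha$, and for $\log T_k\ge ck^\gamma$ with $\gamma>\frac34$. It also shows that some transient pair $(\alpha,\tau)$ exists. Corollary 1.4 shows that the true exponent is $\frac12$, and that transience below it is generic.

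**One exponent, two transitions.** A block with $\log T_k\approx L$ produces fluctuations of order $L^2$ and a drift of order $L$. It also separates two walkers started at the same site by a mean distance of order $L$. After $k$ blocks, both effects compete with the fluctuations through the ratio $kL/(\sqrt kL^2)$. For $\log T_k\asymp k^\gamma$ the results are as follows.

| | $0<\gamma<\frac12$ | $\gamma=\frac12$ | $\gamma>\frac12$ |
|---|---|---|---|
| Type (non-lattice, $\kappa\ne0$) | transient | recurrent | recurrent |
| Quenched law (any $\mu$) | a.s. quenched CLT | quenched CLT fails | localised |

The annealed limit law is Gaussian in all three columns [3], so it detects neither transition.

**Related models.** If each new environment is re-centred at the position of the walker, as in [4], then the annealed law is unchanged but the quenched law is different. Theorem 1.5 concerns the transition kernel defined in [2, 3]. Martin and Nagel [15] resample after each step with probability $p$, so that the speed $v(p)$ is $p$ times the mean of $Z$ at a geometric time. In the non-lattice case Theorem 1.6 gives $v(p)=\big(\frac{8\kappa}{9\sigma^4}+o(1)\big)p\log\frac1p$ as $p\downarrow0$.

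**Methods and their sources.** We start from the continued fractions of Greven and den Hollander [12]. In suitable coordinates these form the Markov chain that Derrida and Hilhorst [9] associated with the random field Ising chain. Its description as a random walk between two soft walls, and the asymptotics of the quantity $\bar a$ below, are known from [11, 8]. We need a second-order expansion for a killed version of this chain, and we prove everything we use about it.

The case $p=2$ of Theorem 1.7, and the role of competing barriers, were predicted by Le Doussal, Monthus and Fisher [14]. Lemma 4.2 is a form of the classical Kolmogorov–Erdős–Feller test (see [10]). The use of two walkers in Theorem 1.5(a) follows Bolthausen and Sznitman [7].

**Open problems.** We do not compute the drift in the lattice case, or its true order when $\kappa=0$. Theorem 1.3 still applies in these cases, but is less explicit. For irregular maps, a factor $\log\log s_k$ separates the two conditions in Theorem 1.3(b). We do not identify the quenched limit at $\gamma=\frac12$, and we do not treat quenched fluctuations when $\langle\log\rho\rangle\neq0$.

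## 2 Sinai's walk at a geometric time

It is convenient to follow the midpoint $\bar Z_n=\frac12(Z_n+Z_{n+1})$ of the edge being crossed. For integers $x\ge0$ and $|z|<1$, put
$$F_x(n)=P_0^\omega(\bar Z_n>x),\qquad \hat F_x(z)=(1-z)\sum_{n\ge0}z^nF_x(n),\qquad M(z)=\sum_{x\ge0}\mathbb E\hat F_x(z).$$
In this section $z\in(0,1)$, and we write
$$\varepsilon=1-z^2=e^{-\Gamma}.$$
All estimates are for large $\Gamma$.

**Proposition 2.1 (Second-order expansion).** *There is a number $\Lambda=\Lambda(z)$, which is the same for $\mu$ and for its reflection, such that*
$$M(z)=\frac{5\Lambda^2}{12\sigma^2}+\frac{4\kappa}{9\sigma^4}\,\Gamma+O(\Delta\Gamma).$$
*Here $\Delta=\Delta(z)$ is bounded, and $\Delta\to0$ as $z\uparrow1$ if $\mu$ is non-lattice.*

We write $M$ as an additive functional of a killed Markov chain, and solve the associated Poisson equation by a cubic polynomial. This leaves error terms at the two ends of the state space, which are controlled in Section 2.3.

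### 2.1 A chain between two walls

Let $H_x$ be the hitting time of $x$. Put $f_x=E_x^\omega[z^{H_{x+1}}]$ and $\tilde f_x=E_x^\omega[z^{H_{x-1}}]$. Define $r_x,q_x$ by $f_x=z/(1+r_x)$ and $q_x=1-zf_x$, and define $\tilde r_x,\tilde q_x$ from $\tilde f_x$ in the same way. Conditioning on the first step gives
$$r_x=\rho_xq_{x-1},\quad q_x=\frac{\varepsilon+r_x}{1+r_x},\qquad \tilde r_x=\rho_x^{-1}\tilde q_{x+1},\quad \tilde q_x=\frac{\varepsilon+\tilde r_x}{1+\tilde r_x}. \tag{2.1}$$
The variables $r_x,q_x$ depend only on sites $\le x$, and $\tilde r_x,\tilde q_x$ only on sites $\ge x$.

We have $\hat F_x(z)=P_0^\omega(\bar Z_T>x)$, where $T$ is independent of $Z$ and $P(T\ge n)=z^n$. This event requires $H_x\le T$, which has probability $f_0\cdots f_{x-1}$. Given that it starts by time $T$, an excursion from $x$ goes right and contains the step $T\to T+1$ with probability $\omega(x)\tilde q_{x+1}$. It goes left and contains that step with probability $(1-\omega(x))q_{x-1}$. Hence
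$$\hat F_x(z)=f_0\cdots f_{x-1}\,\frac{\tilde q_{x+1}}{\tilde q_{x+1}+r_x}. \tag{2.2}$$

Put $U_x=-\log r_x$, $W_x=-\log q_x$ and $\zeta_x=-\log\rho_x$, and define $\tilde U_x,\tilde W_x$ likewise. Let
$$a(y)=\log(1+e^{-y}),\qquad g(y)=e^{-a(y)}=\frac1{1+e^{-y}},\qquad h(y)=y+a(y)-a(\Gamma-y).$$
Then (2.1) reads
$$W_x=h(U_x),\qquad U_{x+1}=W_x+\zeta_{x+1}.$$
So $(U_x)$ is a stationary Markov chain on $J=[-b,\Gamma+b]$ with bounded jumps, and $W_x\in(0,\Gamma)$. Its invariant law $\nu$ is unique, because $h$ is a strict contraction. Since $h(\Gamma-y)=\Gamma-h(y)$, the variable $\Gamma-\tilde U_x$ also has law $\nu$. Reflecting the environment exchanges the laws of $U$ and $\tilde U$.

We drop the site index when it plays no role, and $\zeta$ then denotes an independent copy of $\zeta_0$. For functions on $J$ define
$$\mathsf Pu(y)=\mathbb Eu(h(y)+\zeta),\qquad \mathsf Qu=zg\,\mathsf Pu,\qquad \mathsf G=\sum_{x\ge0}\mathsf Q^x,\qquad \eta=\nu\mathsf G .$$
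Let $\pi(y)=\mathbb Eg(y-\tilde W)$. Since $f_x=zg(U_x)$, formula (2.2) and the definition of $\eta$ give
$$M(z)=\eta(\pi),\qquad \eta\big((I-\mathsf Q)u\big)=\nu(u)\quad\text{for bounded }u. \tag{2.3}$$

### 2.2 Invariant law and Green function

Let $K(t)=\mathbb E(t-\zeta)^+-t^+$. This function is continuous and non-negative, vanishes outside $[-b,b]$, and has $K(0)>0$. By Taylor's formula,
$$\mathbb E\phi(y+\zeta)-\phi(y)=\int\phi''(y+t)K(t)\,dt .$$
Taking $\phi(y)=y^2$ and $\phi(y)=y^3$ shows that $2K/\sigma^2$ is a probability density with mean
$$\delta=\frac{\mathbb E\zeta^3}{3\sigma^2}=-\frac{\kappa}{3\sigma^2}.$$
Let $\zeta^*$ be an independent variable with this density.

Stationarity gives $\mathbb EU=\mathbb EW$, and so $\bar a:=\mathbb Ea(U)=\mathbb Ea(\Gamma-U)$. Write $\hat y=\frac12(y+h(y))$ and define
$$\Lambda=\frac{\sigma^2}{2\bar a},\qquad \beta=\frac{\mathbb E[a(U)\hat U]}{\bar a},\qquad \tilde\beta=\frac{\mathbb E[a(\Gamma-U)(\Gamma-\hat U)]}{\bar a},\qquad \beta_*=\tilde\beta+\delta .$$
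Reflection preserves $\Lambda$ and exchanges $\beta$ with $\tilde\beta$. Finally, put
$$\theta(y)=\Lambda\pi(y)-(y-\beta_*),\qquad \Delta=\Gamma^{-1/2}+\sup_{\sqrt\Gamma\le y\le\Gamma-\sqrt\Gamma}|\theta(y)| .$$

**Lemma 2.2 (Invariant law).**

(a) *The numbers $\beta,\tilde\beta$ are bounded, and $\Lambda=\Gamma-\beta-\tilde\beta$. Each of $U,W,\tilde W$ lies in any given unit interval with probability at most $C/\Gamma$.*

(b) *For $t\in J$, we have $\mathbb P(W+\zeta^*\le t)=(t-\beta)/\Lambda+O\big(\Gamma^{-1}(e^{-t}+e^{t-\Gamma})\big)$.*

(c) *We have $\sup_J|\theta|\le C$. If $\mu$ is non-lattice, then $\Delta\to0$ as $\Gamma\to\infty$.*

*Proof.* By stationarity,
$$\mathbb E[\phi(W+\zeta)-\phi(W)]=\mathbb E[\phi(U)-\phi(h(U))]. \tag{2.4}$$

(a) With $\phi(y)=(t-y)^+$ we get $\mathbb EK(t-W)\le2\bar a$ for every $t$. Hence $W$ lies in any unit interval with probability at most $C\bar a$, and so do $U$ and $\tilde W$. Since $a(y)\le e^{-y}$, it follows that $\beta$ and $\tilde\beta$ are bounded. With $\phi(y)=y^2$ we get $\sigma^2=2\bar a(\Gamma-\tilde\beta-\beta)$. In particular $\bar a\asymp1/\Gamma$.

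(b) Take $\phi(y)=\frac12((t-y)^+)^2$, and let $S$ be uniformly distributed between $U$ and $h(U)$. Then (2.4) becomes
$$\begin{aligned}\tfrac{\sigma^2}2\,\mathbb P(W+\zeta^*\le t)&=\mathbb E\big[(a(U)-a(\Gamma-U))(t-S)^+\big]\\&=\bar a(t-\beta)+\mathbb E[a(U)(S-t)^+]-\mathbb E[a(\Gamma-U)(t-S)^+].\end{aligned}$$
By (a), the last two terms are $O(e^{-t}/\Gamma)$ and $O(e^{t-\Gamma}/\Gamma)$.

(c) Let $k(t)=g(t)-\mathbb P(-\zeta^*\le t)$. This function is continuous and decays exponentially. It is the difference of two distribution functions with means $0$ and $-\delta$, so $\int k=-\delta$. Part (b) for the reflected environment gives
$$\theta(y)=\Lambda\,\mathbb Ek(y-\tilde W)+\delta+O(e^{-y}+e^{y-\Gamma}),$$
which is bounded by (a).

Now let $\mu$ be non-lattice, and let $\Gamma\to\infty$ with $y\in[\sqrt\Gamma,\Gamma-\sqrt\Gamma]$. The measures $\Lambda\mathbb P(\tilde W-y\in\cdot)$ are uniformly bounded on unit intervals. Since $h(y+t)-y-t\to0$ locally uniformly in $t$, every vague limit point is invariant under convolution with the law of $-\zeta$.

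By the Choquet–Deny theorem, bounded continuous harmonic functions of a non-lattice random walk are constant. Applied to convolutions of the limit point with test functions, this shows that the limit point is a multiple of Lebesgue measure. The multiple is $1$, because $\Lambda\mathbb P(y<\tilde W-\zeta^*\le y+1)\to1$ by (b). Hence $\Lambda\mathbb Ek(y-\tilde W)\to-\delta$, and $\theta(y)\to0$. ∎

**Lemma 2.3 (Green function).** *The function $u(y)=y+2b+1$ satisfies $\mathsf Qu\le u$. For $y,t\in J$,*
$$\mathsf G1_{[t,t+1]}(y)\le C\big(1+\min(|y|,|t|)\big).$$
*Consequently,*
$$\eta([t,t+1])\le C(1+|t|),\qquad \mathsf G1(y)\le C\Gamma(1+|y|),\qquad \mathsf Q^x1\le Ce^{-cx/\Gamma^2}. \tag{2.5}$$

*Proof.* For $t\in J$ let $u_t(y)=\min(y,t)+2b+1$. On $[-2b,\infty)$ this function is non-decreasing, $1$-Lipschitz and at least $1$. Since $h(y)\le y+a(y)$, we get $u_t(h(y)+\zeta)\le e^{a(y)}u_t(y+\zeta)$. Hence
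$$\mathsf Qu_t(y)\le\mathbb Eu_t(y+\zeta)=u_t(y)-K(t-y).$$
The choice $t=\Gamma+b$ gives the first claim. Iteration gives $\mathsf G[K(t-\cdot)]\le u_t$. This implies the second claim, because $K$ is bounded below near $0$.

The first two bounds in (2.5) follow at once. The third follows from $x\,\mathsf Q^x1\le\mathsf G1\le C\Gamma^2$ and submultiplicativity. ∎

Put $\Theta(y)=\int_0^y\theta$. By Lemmas 2.2 and 2.3,
$$\nu(|\theta|)\le C\Delta,\qquad \eta(|\theta|)\le C\Delta\Gamma^2,\qquad |\Theta(y)|\le C\min(|y|,\Delta\Gamma). \tag{2.6}$$

### 2.3 Wall terms

Define
$$R_0(y)=y-\beta_*-g(y)\big(y+a(y)-\beta_*\big),\qquad R_1(y)=a(\Gamma-y)\,(\beta_*+\Lambda-\hat y).$$
These satisfy $|R_0(y)|\le C(1+|y|)e^{-y}$ and $|R_1(y)|\le C(1+|\Gamma-y|)e^{y-\Gamma}$. The next lemma improves each of the obvious bounds by a factor $\Delta$.

**Lemma 2.4 (Cancellation at the walls).** *We have $\beta-\beta_*=O(\Delta)$, $\ \eta(R_1)=O(\Delta\Gamma)$ and $\eta(R_0)=O(\Delta)$.*

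*Proof.* For $y\in J$ put $r=e^{-y}$ and $q=e^{-h(y)}$. By (2.1),
$$(1+\tilde r_1)(\tilde q_1+r)=\varepsilon+r+\tilde r_1+r\tilde r_1=(1+r)\,\rho_1^{-1}(\tilde q_2+\rho_1q). \tag{2.7}$$

**1. A Poisson equation.** Let $\chi(y)=\mathbb E\log(\tilde q+e^{-y})$. Taking logarithms and expectations in (2.7) gives $(I-\mathsf P)\chi=a-\bar a$. Also $\chi'=\pi-1$. Hence $\Lambda\chi=\phi+\Theta$ up to an additive constant, where $\phi(y)=\frac12(y-\beta_*-\Lambda)^2$. A direct computation gives
$$(I-\mathsf P)\phi(y)=-\tfrac{\sigma^2}2-a(y)(\hat y-\beta_*-\Lambda)-R_1(y).$$
Since $\Lambda\bar a=\sigma^2/2$, we obtain the exact identity
$$(I-\mathsf P)\Theta(y)=a(y)(\hat y-\beta_*)+R_1(y). \tag{2.8}$$

**2. The bound on $\beta-\beta_*$.** Multiply (2.8) by $y$ and integrate against $\nu$. By Lemma 2.2(a), the right-hand side becomes
$$\Gamma\nu(R_1)+O(1/\Gamma)=\Gamma\bar a\,(\beta_*-\beta)+O(1/\Gamma).$$
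By stationarity, the left-hand side becomes
$$\mathbb E[(U_1-U_0)\Theta(U_1)]=\mathbb E\big[\zeta_1\big(\Theta(W_0+\zeta_1)-\Theta(W_0)\big)\big]+\mathbb E[(W_0-U_0)\Theta(U_1)].$$
The first term is bounded by $C\,\mathbb E\sup_{|t|\le b}|\theta(W+t)|\le C\Delta$. The second is bounded by $2\bar a\sup_J|\Theta|\le C\Delta$. Since $\Gamma\bar a\asymp1$, the first claim follows.

**3. The wall at $\Gamma$.** On $J$ we have $1-zg(y)\le Ce^{-y}$ and $|\mathsf P\Theta(y)|\le C(1+|y|)$. So (2.8) gives $R_1=(I-\mathsf Q)\Theta+O(e^{-y/2})$. By (2.3), (2.5) and (2.6),
$$\eta(R_1)=\nu(\Theta)+O(1)=O(\Delta\Gamma).$$

**4. The wall at $0$.** By (2.7),
$$(I-\mathsf Q)\pi(y)=\mathbb E\,\frac{\varepsilon+(1-z)\tilde r_1}{\varepsilon+r+\tilde r_1+r\tilde r_1}=O(e^{y-\Gamma}).$$
The operator $I-\mathsf Q$ maps the function $y-\beta_*$ to $R_0+O(\Gamma e^{y-\Gamma})$. Therefore $(I-\mathsf Q)\theta=-R_0+O(\Gamma e^{y-\Gamma})$. The function $v=\mathsf GR_0$ is bounded by Lemma 2.3, and it satisfies
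$$(I-\mathsf Q)v=O(e^{-\Gamma/6})\ \text{ for }y>\tfrac13\Gamma,\qquad (I-\mathsf Q)(v+\theta)=O(e^{-\Gamma/6})\ \text{ for }y\le\tfrac23\Gamma .$$

We apply optional stopping to the killed chain with kernel $\mathsf Q$. Its mean lifetime is $O(\Gamma^2)$, so these errors contribute at most $\Delta$. Let $v_*$ be the supremum of $|v|$ over $[\Gamma/4,\Gamma/3]$. Stopping on entry into $(-\infty,\Gamma/3]$ gives
$$|v(y)|\le v_*+\Delta\qquad\text{for }y>\Gamma/3 .$$
By the first claim of Lemma 2.3, the chain started at $y\le\Gamma/3$ exceeds $2\Gamma/3$ before being killed with probability at most $\frac23$. Stopping at that time gives
$$|v(y)+\theta(y)|\le\tfrac23(v_*+2\Delta)+\Delta\qquad\text{for }y\le\Gamma/3 .$$
Hence $v_*\le\frac23v_*+4\Delta$, so $v_*\le12\Delta$, and $|v|\le|\theta|+C\Delta$ on all of $J$. By (2.6), $\eta(R_0)=\nu(v)=O(\Delta)$. ∎

### 2.4 Proof of Proposition 2.1

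Put $s=s(y)=(y-\beta_*)/\Lambda$, so that $\pi=s+\theta/\Lambda$. By (2.3) and (2.6), $M(z)=\eta(s)+O(\Delta\Gamma)$. Consider the cubic polynomial
$$\Phi(y)=\frac{\Lambda^2}{\sigma^2}\Big(s-\frac{s^3}3\Big)-\frac{\delta\Lambda}{\sigma^2}\,(2s-s^2).$$
It is chosen so that
$$\bar\Phi(y):=\mathbb E\Phi(y+\zeta)=\Phi(y)+\tfrac{\sigma^2}2\Phi''(y+\delta)=\Phi(y)-s(y).$$
Hence
$$(I-\mathsf Q)\Phi(y)-s(y)=\bar\Phi(y)-zg(y)\bar\Phi(h(y)). \tag{2.9}$$
With $c_1=\bar\Phi'(\beta_*)=O(\Gamma)$, we have
$$\bar\Phi(y)=c_1(y-\beta_*)+\frac{\delta(y-\beta_*)^2-\frac13(y-\beta_*)^3}{\sigma^2\Lambda},\qquad \bar\Phi'(y)=\frac2{\sigma^2}(\beta_*+\Lambda-y)+O\Big(\frac{1+(\Gamma-y)^2}\Gamma\Big).$$

For $y\le\Gamma/2$, replace $z$ by $1$ and $h(y)$ by $y+a(y)$ in (2.9), and use the first formula. For $y>\Gamma/2$, replace $zg(y)$ by $1$ and $y-h(y)$ by $a(\Gamma-y)$, and use the second. The replacements cost $O(\Gamma^2e^{-\Gamma/2})$. We obtain, on all of $J$,
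$$(I-\mathsf Q)\Phi=s+c_1R_0+\frac2{\sigma^2}R_1+O\big(\Gamma^{-1}(e^{-y/2}+e^{(y-\Gamma)/2})\big).$$
Integrating against $\eta$, and using (2.3), (2.5) and Lemma 2.4, gives
$$M(z)=\nu(\Phi)+O(\Delta\Gamma).$$

It remains to compute $\nu(\Phi)=\mathbb E\Phi(W+\zeta)$. Within bounded distance of $J$ we have $\Phi''=O(1)$ and $\Phi'=O(\Gamma)$. Both $\zeta$ and $\zeta^*-\delta$ are bounded and centred, so $\nu(\Phi)=\mathbb E\Phi(W+\zeta^*-\delta)+O(1)$.

By Lemma 2.2(b), the distribution functions of $W+\zeta^*$ and of the uniform law on $[\beta,\beta+\Lambda]$ are at $L^1$-distance $O(1/\Gamma)$. Therefore
$$\nu(\Phi)=\frac1\Lambda\int_{\beta-\delta}^{\beta-\delta+\Lambda}\Phi+O(1)=\frac{5\Lambda^2}{12\sigma^2}-\frac{2\delta\Lambda}{3\sigma^2}+(\beta-\beta_*-\delta)\frac{2\Lambda}{3\sigma^2}+O(1).$$
The proposition follows from $\beta-\beta_*=O(\Delta)$, $\Lambda=\Gamma+O(1)$ and $\delta=-\kappa/(3\sigma^2)$. ∎

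## 3 Sinai's walk at a deterministic time

### 3.1 Inverting the generating function

Fix a radius $z_0<1$ close to $1$. In this subsection, quantities from Section 2 written without an argument are evaluated at $z_0$. Put
$$\Xi_x=f_0\cdots f_{x-1}\Big(x\sqrt\varepsilon+\sum_{0\le k<x}e^{-U_k/8}+e^{-|U_x-\tilde W_{x+1}|/8}\Big).$$

**Lemma 3.1 (Bound on a circle).**

(a) *For some $c>0$, $\ \sum_{x\ge0}e^{cx/\Gamma^2}\,\mathbb E\Xi_x\le C\Gamma$.*

(b) *For complex $z$ with $|z|=z_0$, $\ |\hat F_x'(z)|\le C\,\Xi_x\,(\varepsilon|1-z^2|)^{-1/2}$.*

*Proof.* (a) Let $\lambda=e^{c/\Gamma^2}$ and $\mathsf G_\lambda=\sum_x\lambda^x\mathsf Q^x$. For small $c$, (2.5) gives $\mathsf G_\lambda1\le C\Gamma^2$. We have $\mathsf G_\lambda=\mathsf G+(\lambda-1)\mathsf G\mathsf Q\mathsf G_\lambda$, and these operators commute. Hence $\mathsf G_\lambda1\le C\,\mathsf G1$, and $\mathsf G_\lambda u\le C\sup\mathsf Gu$ for $u\ge0$.

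The first term of $\Xi_x$ contributes $O(\sqrt\varepsilon\,\Gamma^4)$ to the sum. The second contributes at most $\nu\mathsf G_\lambda[e^{-y/8}\mathsf G_\lambda1]\le C\Gamma$, by Lemma 2.3. The third contributes at most $C\Gamma^2\sup_y\mathbb Ee^{-|y-\tilde W|/8}\le C\Gamma$, by Lemma 2.2(a).

(b) Regard $r_k$ and $\tilde q_k$ as functions of $w=1-z^2$, which takes the place of $\varepsilon$ in (2.1). For $w\in(0,1)$ they are the limits of the iterations (2.1) started far away from $q=1$, respectively $\tilde q=1$.

If $0\le\arg r\le\arg w<\pi$, then $\arg\frac{w+r}{1+r}\in[0,\arg w]$. So all iterates are analytic on $\mathbb C\setminus(-\infty,0]$, with argument between $0$ and $\arg w$. By Montel's and Vitali's theorems, the limits extend analytically and have the same property. Thus $\log r_k$ and $\log\tilde q_k$, as functions of $\log w$, map the strip $\{|\mathrm{Im}|<\pi\}$ into itself. By the Schwarz–Pick lemma, their derivatives are bounded by $\sqrt2$ on $\{|\mathrm{Im}|\le\pi/2\}$.

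For $|z|=z_0$ we have $\mathrm{Re}\,w>0$ and $|w|\ge\varepsilon$. Hence
$$|\partial_z\log r_k(w)|\le\frac3{|w|},\qquad |\log r_k(w)-\log r_k(\varepsilon)|\le2\log\frac{|w|}\varepsilon+3,$$
and the same holds for $\tilde q_k$. Put $t=r_x(w)/\tilde q_{x+1}(w)$. Both $t$ and $r_k(w)$ have non-negative real part, and (2.2) continues analytically to
$$\hat F_x(z)=\frac1{1+t}\prod_{0\le k<x}\frac z{1+r_k(w)} .$$
The $k$-th factor of the product is $E^\omega_k[z^{H_{k+1}}]$, so its modulus is at most $f_k$. Differentiating, we get
$$|\hat F_x'(z)|\le Cf_0\cdots f_{x-1}\Big(x+\frac1{|w|}\sum_{0\le k<x}\min(1,|r_k(w)|)+\frac1{|w|}\min(|t|,|t|^{-1})\Big).$$
Each minimum is at most its own power $\frac18$, and hence at most $C(|w|/\varepsilon)^{1/2}$ times the corresponding term of $\Xi_x$. Since $|w|\le2$, the claim follows. ∎

From now on $z_0=e^{-1/n}$ with $n$ large, so that $\varepsilon\asymp1/n$ and $\Gamma=\log n+O(1)$.

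**Lemma 3.2 (Inversion).** *Let $N(z)=(1-z)\sum_mc_mz^m$ converge for $|z|<1$, and suppose that $|N'(z)|\le\Xi\,(\varepsilon|1-z^2|)^{-1/2}$ on $|z|=z_0$. With $z=e^{-(1+it)/n}$, put*
$$I_n(t)=\frac{z^{1-n}}{2\pi n^2}\Big(\frac{N'(z)}{1-z}+\frac{N(z)-N(z_0)}{(1-z)^2}\Big).$$
*Then $|I_n(t)|\le C\Xi(1+|t|)^{-3/2}$ for $|t|\le\pi n/2$, and*
$$c_n-N(z_0)=\int_{|t|\le\pi n/2}I_n(t)\,dt+O(\Xi n^{-1/2}).$$
*In particular, $|c_n-N(z_0)|\le C\Xi$.*

*Proof.* Cauchy's formula for the derivative of $(N(z)-N(z_0))/(1-z)$ gives $c_n-N(z_0)=\int_{-\pi n}^{\pi n}I_n(t)\,dt$.

For $|t|\le\pi n/2$ we have $|1-z^2|\asymp|1-z|\asymp(1+|t|)/n$. Hence $|N'(z)|\le C\Xi n(1+|t|)^{-1/2}$, and by integration $|N(z)-N(z_0)|\le C\Xi(1+|t|)^{1/2}$. This gives the bound on $I_n$.

On the other half of the circle $|1-z|\ge1$. The integral of $|N'|$ over the whole circle is at most $C\Xi\sqrt n$, so this half contributes $O(\Xi n^{-1/2})$. ∎

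### 3.2 Proof of Theorem 1.6

Let $\tilde M$ be the function $M$ for the reflected environment, and put $N=M-\tilde M$. The corresponding coefficients are
$$c_n=\mathbb E\big[\bar Z_n+\tfrac12\,\mathrm{sgn}\,\bar Z_n\big]=\mathbb EZ_n+O(1).$$
The terms in $\Lambda^2$ in Proposition 2.1 cancel, so $N(z_0)=O(\log n)$. By Lemma 3.1, Lemma 3.2 applies with $\Xi=C\log n$. This proves the first claim.

Now let $\mu$ be non-lattice, and consider the analytic functions $\lambda\mapsto N(e^{-\lambda/n})/\log n$ on $\{\mathrm{Re}\,\lambda>0\}$. They are locally uniformly bounded, by Proposition 2.1 and Lemma 3.1 at radius $e^{-\mathrm{Re}\,\lambda/n}$. For real $\lambda$ they converge to the constant $8\kappa/(9\sigma^4)$, by Proposition 2.1. By Vitali's theorem they converge to this constant locally uniformly, and their derivatives converge to $0$.

Hence $I_n(t)/\log n\to0$ for every $t$. Dominated convergence in Lemma 3.2 gives $c_n-N(z_0)=o(\log n)$, which proves the second claim. ∎

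### 3.3 Two walkers in one environment

Put $L=1+\log n$. We have $\mathbb P(H_x\le n)\le z_0^{-n}\nu\mathsf Q^x1$. So (2.5) and reflection give
$$\mathbb P\Big(\max_{m\le n}|Z_m|\ge x\Big)\le Ce^{-cx/L^2}. \tag{3.1}$$

Next, (2.2) and the bound $1-f_k\le\varepsilon+e^{-U_k}$ give $\hat F_x(z_0)(1-\hat F_x(z_0))\le C\Xi_x$. Lemmas 3.1(b) and 3.2, applied for fixed $\omega$, give $|F_x(n)-\hat F_x(z_0)|\le C\Xi_x$. By Lemma 3.1(a),
$$\sum_{x\ge0}e^{cx/L^2}\,\mathbb E\big[F_x(n)(1-F_x(n))\big]\le CL. \tag{3.2}$$
After enlarging $C$, both (3.1) and (3.2) hold for all $n\ge1$.

**Lemma 3.3 (Crossing).** *Let $d$ be even. Let $Z$ and $Z'$ start at $0$ and $d$ and be independent given $\omega$. Then*
$$\mathbb E|Z_n'-Z_n|\le|d|+CLe^{-c|d|/L^2}.$$

*Proof.* Assume that $d\ge0$. Since $\mathbb E[Z_n'-Z_n]=d$, the left-hand side equals $d+2\mathbb E(Z_n-Z_n')^+$. By parity, $(Z_n-Z'_n)^+$ is at most twice the number of integers $x$ with $\bar Z_n'<x<\bar Z_n$.

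Letting two walks coalesce when they meet shows that $P_d^\omega(\bar Z_n<x)\le P_0^\omega(\bar Z_n<x)$. So for $x\ge d/2$, the quenched probability of $\bar Z_n'<x<\bar Z_n$ is at most $F_x(n)(1-F_x(n))$. By (3.2), these $x$ contribute at most $CLe^{-cd/L^2}$. The same bound for $x<d/2$ follows by reflection about $d/2$. ∎

**Lemma 3.4 (Splitting).** *For large $n$, with $\mu$-probability at least $c/\log n$, both $P_0^\omega(Z_n>\log^2n)\ge c$ and $P_0^\omega(Z_n<-\log^2n)\ge c$.*

*Proof.* In this proof $\Gamma=\log n$. Define the potential by $\mathcal V(0)=0$ and $\mathcal V(x)-\mathcal V(x-1)=\log\rho_x$. The edge $\{x,x+1\}$ has resistance $e^{\mathcal V(x)}$, and the reversible measure at $x$ is comparable to $e^{-\mathcal V(x)}$.

Let $x_+$ be the first $x>0$ with $\mathcal V(x)\le-2\Gamma$. For an integer $j\in[\Gamma/20,\Gamma/10]$, let $\mathcal E_j^+$ be the event that:

- $x_+\le\Gamma^3$, and $\mathcal V\ge-\Gamma/10$ on $[0,\Gamma^2]$;
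- $\mathcal V(y)-\mathcal V(x)\le\Gamma/4$ for $0\le x\le y\le x_+$;
- $1\le\sum_{0\le x<x_+}e^{\mathcal V(x)-j}\le C_1$.

We claim that $\mu(\mathcal E_j^+)\ge c/\Gamma$ if $C_1$ is large. We use a standard bound: before it exceeds a given level, $\mathcal V$ makes on average at most $C(1+i)$ visits to the unit interval at depth $i$ below that level. We build the path in three stages.

1. By Donsker's theorem, with probability at least $c$ the potential stays in $(-\Gamma/20,\Gamma/20)$ on $[0,\Gamma^2]$ and then reaches $[j,\infty)$ before going below $-\Gamma/10$. The sum of $e^{\mathcal V-j}$ up to the hitting time of $[j,\infty)$ has bounded mean. By Markov's inequality we may also require it to be at most $C$.

2. With probability at least $c/\Gamma$, the potential next reaches $(-\infty,0]$ before exceeding $j+2b$. From depth $i$ below $j+2b$, this has probability at most $C(1+i)/\Gamma$. So the sum of $e^{\mathcal V-j}$ over this stage, restricted to success, has mean at most $C\Gamma^{-1}\sum_ie^{-i}(1+i)^2$. Again we may require the sum to be at most $C$.

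3. With probability at least $c$, the potential then reaches $-2\Gamma$ within $\Gamma^2$ steps, with no rise larger than $\Gamma/40$. This adds $o(1)$ to the sum.

The probability of staying in $[-2\Gamma,\Gamma]$ for $\Gamma^3$ steps is at most $e^{-c\Gamma}$. This proves the claim.

Define $x_-$ and $\mathcal E_j^-$ in the same way on the left of the origin. The two sides are independent, and each $\omega$ belongs to boundedly many of the $\mathcal E_j^+$. So $\bigcup_j(\mathcal E_j^+\cap\mathcal E_j^-)$ has probability at least $c/\Gamma$.

On this event the resistances from $0$ to $x_+$ and to $x_-$ are comparable, so the walk leaves $(x_-,x_+)$ through each end with probability at least $c$. The mean number of visits to $x$ before the exit is at most $Ce^{-\mathcal V(x)}$ times the resistance from $x$ to the endpoint on its side. Hence the mean exit time is at most $C\Gamma^6n^{1/4}=o(n)$.

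Finally, reversibility gives $P^\omega_{x_\pm}(Z_m=x)\le Cn^{-1.9}$ for all $m$ and all $|x|\le\Gamma^2$. So after the exit, the walk returns to $[-\Gamma^2,\Gamma^2]$ within $n$ steps with probability $o(1)$. ∎

*Proof of Theorem 1.7.* The lower bound follows from Lemma 3.4. For the upper bound, let $Z,Z'$ both start at $0$ and be independent given $\omega$. Then $|\bar Z_n-\bar Z_n'|^p\le C\sum_x(1+|x|)^{p-1}$, where the sum runs over the integers between $\bar Z_n$ and $\bar Z_n'$. An integer $x\ge0$ lies between them with quenched probability $2F_x(n)(1-F_x(n))$. By (3.2) and reflection, $\mathbb E|Z_n-Z_n'|^p\le CL^{2p-1}$. Jensen's inequality completes the proof. ∎

## 4 Proofs of the recurrence criterion and the quenched CLT

### 4.1 Two preliminary estimates

Let $Y_k=X_{\tau(k)}-X_{\tau(k-1)}$ and $Y_k^*=\max_{\tau(k-1)\le n\le\tau(k)}|X_n-X_{\tau(k-1)}|$. By Proposition 1.1 and (3.1), $\mathrm{Var}Z_n\sim\frac{61}{45}\sigma^{-4}\log^4n$. Together with Theorem 1.6 and (3.1), this gives
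$$|\mathbb EY_k|\le CL_k,\qquad \mathrm{Var}Y_k\asymp L_k^4,\qquad \mathbb P(Y_k^*\ge x)\le Ce^{-cx/L_k^2}. \tag{4.1}$$

**Lemma 4.1 (Maximal inequality).** *Let $k<k'$ and $S^2=s_{k'}^2-s_k^2$. For $x\ge1$,*
$$\mathbb P\Big(\max_{\tau(k)\le n\le\tau(k')}\big|X_n-X_{\tau(k)}-\mathbb E[X_n-X_{\tau(k)}]\big|\ge xS\Big)\le Ce^{-cx}.$$

*Proof.* For $k<j\le k'$ we have $L_j^2\le CS$, so (4.1) gives $\mathbb Ee^{\pm c(Y_j-\mathbb EY_j)/S}\le e^{CL_j^4/S^2}$. Doob's inequality then handles the refreshing times. For the times in between, use
$$\sum_{k<j\le k'}\mathbb P\big(Y_j^*+\mathbb EY_j^*\ge\tfrac12xS\big)\le Ce^{-cx}\sum_{k<j\le k'}\frac{L_j^4}{S^2}\le Ce^{-cx}.\qquad∎$$

The usual integral test assumes that $\varphi$ is monotone. We only know that $\psi$ is, so we include a proof.

**Lemma 4.2 (Integral test).** *Let $B$ be a Brownian motion and let $\psi$ be non-decreasing. Define $\varphi$ and $\mathcal I$ from $\psi$ as in (1.1), and suppose that $\varphi(u)\to\infty$.*

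(a) *If $\mathcal I<\infty$, then a.s. $B(u)<(1-u^{-1/50})\psi(u)$ for all large $u$.*

(b) *If $\mathcal I=\infty$, then with positive probability $B(u)\ge(1+u^{-1/50})\psi(u)$ for arbitrarily large $u$.*

*Proof.* Let $\mathcal S$ be the set of pairs $(j,t)$ with $j\ge10$ an integer, $t\in\{0,\frac1j,\frac2j,\ldots\}$ and $\varphi(e^t)^2\le j-1$. Let $N_j$ be the number of pairs with first coordinate $j$. Let $\lambda_j$ be the Lebesgue measure of $\{t\ge0:\varphi(e^t)^2\le j\}$. Since $e^t\varphi(e^t)^2$ is non-decreasing,
$$j\lambda_{j-2}\le N_j\le j\lambda_j+1 .$$
Moreover $\mathcal I\asymp\sum_j\sqrt j\,e^{-j/2}\lambda_j$. The event $\mathcal E_{j,t}=\{B(e^t)\ge\sqrt{je^t}\}$ has probability comparable to $j^{-1/2}e^{-j/2}$. Hence $\mathcal I<\infty$ if and only if $\sum_{\mathcal S}P(\mathcal E_{j,t})<\infty$.

(a) Suppose that the inequality fails at a large $u$. The law of the iterated logarithm forces $\varphi(u)\le\log u$, and so $B(u)\ge\sqrt{(\varphi(u)^2-1)u}$. Take $j=\lceil\varphi(u)^2\rceil+2$ and $t=\lfloor j\log u\rfloor/j$. Then $(j,t)\in\mathcal S$ and
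$$\max_{v\le e^{t+1/j}}B(v)\ge\sqrt{(j-4)e^t}.$$
For fixed $(j,t)$, this event has probability at most $CP(\mathcal E_{j,t})$ by the reflection principle. The Borel–Cantelli lemma gives (a).

(b) Take two of the events, $\mathcal E=\mathcal E_{j,t}$ and $\mathcal E'=\mathcal E_{j',t'}$, with $j\le j'$. The two standardised Gaussian variables have correlation $\varrho=e^{-|t-t'|/2}$. On $\mathcal E\cap\mathcal E'$ their sum is at least $\sqrt j+\sqrt{j'}$, and
$$\frac{(\sqrt j+\sqrt{j'})^2}{2(1+\varrho)}\ge j+\frac{j'-j}4+\frac{j'(1-\varrho)}8 .$$
Hence
$$P(\mathcal E\cap\mathcal E')\le P(\mathcal E)\,e^{-(j'-j)/8-j'(1-\varrho)/16}.$$
Summed over $j'\ge j$ and over the grid points $t'$ with $|t'-t|\le j'$, this is at most $CP(\mathcal E)$.

If $|t'-t|>j'$, then $\varrho\le e^{-j'/2}$, and the normal comparison inequality gives
$$P(\mathcal E\cap\mathcal E')\le P(\mathcal E)P(\mathcal E')+C\varrho\,e^{-(j+j')/(2+2\varrho)}\le CP(\mathcal E)P(\mathcal E').$$
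By the Kochen–Stone lemma, with positive probability infinitely many $\mathcal E_{j,t}$ with $(j,t)\in\mathcal S$ occur. By the Borel–Cantelli lemma, only finitely many of them have $j>t^2$. For the others $t\to\infty$, and eventually
$$B(e^t)\ge\sqrt{j/(j-1)}\;\psi(e^t)\ge(1+e^{-t/50})\psi(e^t).\qquad∎$$

### 4.2 Proof of Theorem 1.3 and Corollary 1.4

The events $\{X_n\to+\infty\}$ and $\{X_n\to-\infty\}$ are tail events for the independent blocks, so each has probability $0$ or $1$. If both have probability $0$, then a.s. some site is visited infinitely often, and $X$ is recurrent by uniform ellipticity.

*Proof of Theorem 1.3(b).* Every limit point in Proposition 1.2 is unbounded above and below. So if $|m_k|/s_k$ is bounded along a subsequence, then along a further subsequence both $\mathbb P(X_{\tau(k)}\le0)$ and $\mathbb P(X_{\tau(k)}\ge0)$ are bounded away from $0$. This gives recurrence.

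For transience, apply Lemma 4.1 with $k=0$, with $k'$ the last index such that $s_{k'}\le2^i$, and with $x=C\log i$. By the Borel–Cantelli lemma and (4.1), a.s. for all large $k$,
$$\max_{\tau(k-1)\le n\le\tau(k)}|X_n-m_k|\le Cs_k\log\log s_k .$$
The claim follows with $C_0=2C$. ∎

*Proof of Theorem 1.3(a).* If $\liminf|m_k|/s_k<\infty$, then $X$ is recurrent by (b). Also $\mathcal I=\infty$, because $\varphi\le C$ on infinitely many of the intervals $[s_k^2/2,s_k^2]$.

So assume that $|m_k|/s_k\to\infty$. Then $\varphi(u)\to\infty$. Since $|m_k-m_{k-1}|\le Cs_k$, the sign of $m_k$ is eventually constant, and by reflection we take it to be positive. Below, $k$ is large.

**1. The blocks are small.** Let $k'>k$ be minimal with $\sum_{k<j\le k'}L_j^4\ge L_k^6$. Then $s_{k'}\ge cL_k^3$. By (4.1) and regularity,
$$m_{k'}-m_k\le CL_k^{-3}\sum_{k<j<k'}L_j^4+CL_{k'}\le Cs_{k'} .$$
Since $m_{k'}/s_{k'}\to\infty$, we get $m_k\ge s_{k'}\ge cL_k^3$. Using regularity once more,
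$$L_k^3\le C\inf_{j\ge k}m_j=C\psi(s_k^2). \tag{4.2}$$

**2. Brownian approximation.** By the Skorokhod embedding we may write $X_{\tau(k)}=m_k-B(t_k)$. The increments of $(t_k)$ are independent, with means $\mathrm{Var}Y_k$ and variances at most $CL_k^8$. The sequence $b_k=\psi(s_k^2)^{2/3}s_k^{1.1}$ increases to infinity, and by (4.2),
$$\sum_k\frac{L_k^8}{b_k^2}\le C\sum_k\frac{s_k^2-s_{k-1}^2}{s_k^{2.2}}<\infty .$$
Kolmogorov's strong law gives $|t_k-s_k^2|\le b_k\le m_k^{1.8}$ eventually, a.s.

The probability that $B$ moves by more than $m_k^{0.95}$ within time $m_k^{1.8}$ of $s_k^2$ is at most $C\exp(-cm_k^{0.1})$. By (4.1) and (4.2), so is the probability that $Y_k^*>m_k^{0.95}$. These bounds are summable, because $m_k\ge s_k\ge c\sqrt k$. Hence a.s., uniformly in $\tau(k-1)\le n\le\tau(k)$,
$$X_n=m_k-B(s_k^2)+O\big(m_ks_k^{-1/20}\big). \tag{4.3}$$

**3. Conclusion.** If $\mathcal I<\infty$, then Lemma 4.2(a) gives $B(s_k^2)\le(1-s_k^{-1/25})m_k$ eventually. By (4.3), $X_n\to+\infty$.

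Suppose that $\mathcal I=\infty$. For large $u_0$, let $S$ be the first $u\ge u_0$ with $B(u)\ge(1+u^{-1/50})\psi(u)$. The set of such $u$ is closed, because $\psi$ is non-decreasing and left-continuous. By Lemma 4.2(b), $P(S<\infty)\ge c$ uniformly in $u_0$.

On $\{S<\infty\}$, let $k$ be the first index with $s_k^2\ge S$ and $m_k=\psi(S)$. By the strong Markov property, with conditional probability at least $\frac12$,
$$B(s_k^2)\ge B(S)\ge(1+s_k^{-1/25})m_k .$$
Since $u_0$ is arbitrary, (4.3) shows that $X_{\tau(k)}<0$ infinitely often with positive probability. Thus $\mathbb P(X_n\to+\infty)=0$. Also $\mathbb P(X_n\to-\infty)=0$, because $X_{\tau(k)}/m_k\to1$ in probability. So $X$ is recurrent. ∎

*Proof of Corollary 1.4.* By (4.1) and Hölder's inequality,
$$\frac{|m_k|}{s_k}\le\frac C{s_k}\sum_{j\le k}L_j\le C\Big(\frac{k^3}{s_k^2}\Big)^{1/4}. \tag{4.4}$$
This is bounded when $L_k\ge c\sqrt k$, and Theorem 1.3(b) gives the first claim.

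In the non-lattice case with $\kappa\neq0$, we have
$$m_k\sim\frac{8\kappa}{9\sigma^4}\sum_{j\le k}L_j,\qquad s_k^2\sim\frac{61}{45\sigma^4}\sum_{j\le k}L_j^4 .$$
In case (a), $|m_k|/s_k$ exceeds a positive power of $s_k$, so Theorem 1.3(b) applies. In case (b), $\tau$ is regular, $s_k/s_{k-1}\to1$, and
$$\frac{m_k^2}{s_k^2}\sim\frac{320\,\kappa^2}{549\,\sigma^4}\cdot\frac{4\log\log k}{3A^2}.$$
Hence $\varphi(u)^2\sim2(A_c/A)^2\log\log u$. So $\mathcal I<\infty$ for $A<A_c$, and $\mathcal I=\infty$ for $A>A_c$. ∎

### 4.3 Proof of Theorem 1.5

Let $X,X'$ be independent given $\Omega$. Put $D_k=X_{\tau(k)}-X'_{\tau(k)}$ and $\xi_k=D_k-D_{k-1}$. Under the annealed law, $(D_k)$ is a Markov chain on $2\mathbb Z$. It is also a martingale, because given the past, each walker has an increment distributed as $Y_k$.

**Proof of (a).** Fix $k$ and put $L_*=\max_{j\le k}L_j$.

**1. The walkers are rarely close.** Whatever the second walker does in block $j$, Lemma 3.4 applied to the first gives
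$$\mathbb P\big(|\xi_j|\ge cL_j^2\ \big|\ D_{j-1}\big)\ge c/L_j .$$
For bounded $T_j$ this follows from ellipticity instead.

Fix $c_2>0$. Define $\phi$ by $\phi(0)=\phi'(0)=0$ and $\phi''(d)=L_*^{-2}e^{-c_2|d|/L_*^2}$. Then $\phi(d)\le C|d|$, and
$$\phi(d+\xi)-\phi(d)-\phi'(d)\xi\ge c\,\phi''(d)\min(\xi^2,L_*^4).$$
By the martingale property, $\sum_{j\le k}L_j^3\,\mathbb E\phi''(D_{j-1})\le C\,\mathbb E\phi(D_k)\le Cs_k$. Therefore
$$\sum_{j\le k}L_j^4\,\mathbb Ee^{-c_2|D_{j-1}|/L_j^2}\le CL_*^3s_k. \tag{4.5}$$

**2. The quenched characteristic function concentrates.** Given $D_{j-1}=d$, the two walkers use disjoint sets of sites until one of them has travelled a distance $|d|/2$. Until then, they can be coupled with two walkers in independent environments. In both models the difference of the increments is centred. The bound $|e^{iu}-1-iu|\le u^2/2$, the Cauchy–Schwarz inequality and (4.1) give, for some $c_2>0$,
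$$\Big|\mathbb E\big[e^{it\xi_j/s_k}\mid D_{j-1}=d\big]-\big|\mathbb Ee^{itY_j/s_k}\big|^2\Big|\le\frac{Ct^2L_j^4}{s_k^2}\,e^{-c_2|d|/L_j^2}.$$
Put $\Psi_k(t)=E^\Omega e^{it(X_{\tau(k)}-m_k)/s_k}$. Telescoping over $j$ and using (4.5), we get
$$\mathbb E|\Psi_k(t)-\mathbb E\Psi_k(t)|^2=\mathbb Ee^{itD_k/s_k}-\prod_{j\le k}\big|\mathbb Ee^{itY_j/s_k}\big|^2\le\frac{Ct^2L_*^3}{s_k}. \tag{4.6}$$

If $L_k^3=o(s_k)$, then also $L_*^3=o(s_k)$, and $\mathbb E\Psi_k(t)\to e^{-t^2/2}$ by Lyapunov's theorem. So $\Psi_k(t)\to e^{-t^2/2}$ in probability. A single block is negligible by (4.1), so the quenched CLT holds in probability along all times.

**3. Almost sure convergence.** Suppose that $L_k^3=O(s_k/\log^3s_k)$. Let $k_i$ be the first index with $s_{k_i}\ge e^{\sqrt i}$. At $k=k_i$ the bound (4.6) is $O(t^2i^{-3/2})$. By the Borel–Cantelli lemma and Fubini's theorem, for a.e. $\Omega$ we have $\Psi_{k_i}(t)\to e^{-t^2/2}$ for a.e. $t$. This gives the quenched CLT along the times $\tau(k_i)$.

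Furthermore, $s_{k_{i+1}}^2-s_{k_i}^2\le Ci^{-1/2}s_{k_i}^2$. By Lemma 4.1 with $x=i^{1/8}$, almost surely $X_n-\mathbb EX_n$ varies by $o(s_{k_i})$ over $\tau(k_i)\le n\le\tau(k_{i+1})$. On this interval $\mathrm{Var}X_n\sim s_{k_i}^2$. So the convergence extends to all times.

**Proof of (b).** The quenched CLT in probability implies that $D_k/s_k$ converges in annealed law to a centred Gaussian of variance $2$. This sequence is bounded in $L^2$, so $\mathbb E|D_k|\sim2s_k/\sqrt\pi$.

It also implies the annealed CLT, and this forces $L_k^2=o(s_k)$. Otherwise, by Proposition 1.1, a non-zero multiple of $V$ would be an independent summand of a Gaussian variable, contradicting Cramér's decomposition theorem. Hence $s_k/s_{k-1}\to1$, and $|D_{k-1}|/L_k^2\to\infty$ in probability. By Lemma 3.3,
$$0\le\mathbb E|D_k|-\mathbb E|D_{k-1}|\le CL_k\,\mathbb Ee^{-c|D_{k-1}|/L_k^2}=o(L_k).$$
Let $k'$ be the first index with $s_{k'}\ge2s_k$. By regularity,
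$$cs_k\le\mathbb E|D_{k'}|-\mathbb E|D_k|=o\Big(\sum_{k<j\le k'}L_j\Big)=o\big(s_k^2/L_k^3\big).$$
Thus $L_k^3=o(s_k)$.

**Proof of (c).** Let $\tau(k)<n\le\tau(k+1)$ and $\bar L=1+\log(n-\tau(k))$. Jensen's inequality and Lemma 3.3, applied block by block, give
$$\mathbb E|X_n-E^\Omega X_n|\le\mathbb E|X_n-X_n'|\le C\sum_{j\le k}L_j+C\bar L .$$
The assumption gives $s_k^2/k^3\to\infty$, so the sum is $o(s_k)$ by (4.4). Since $\sqrt{\mathrm{Var}X_n}\asymp s_k+\bar L^2$ and $s_k\to\infty$, the claim follows. ∎
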